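\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Vect}{\mathsf{Vect}_{\kk}}
\newcommand{\OEpi}{\mathsf{OEpi}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\homog}[1]{\mathsf{Homog}^{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\newtheorem{thm}{Theorem}[section]
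\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Space-valued polynomial functors in Weiss calculus]{A Dwyer--Rezk classification for space-valued polynomial functors in Weiss calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnes, K\k{e}dziorek and Taggart identified spectrum-valued $d$-polynomial functors in Weiss calculus with diagrams of spectra on the category of inner product spaces of dimension at most $d$ and orthogonal epimorphisms. We extend their classification to all space-valued $d$-polynomial functors: these are families of coalgebras in such diagrams, for a comonad built from the first $d$ symmetric powers. Over a subring of $\mathbb{Q}$, ordinary commutative coalgebras give the same answer if and only if $d!$ is invertible. We also show that the spectrum-valued classification holds with no bound on the degree and is symmetric monoidal.
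\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, and let $\Vect$ be the $\infty$-category of finite-dimensional inner product spaces over $\kk$ and linear isometric embeddings. Weiss calculus~\cite{Weiss} studies a functor $F$ on $\Vect$ through a tower of polynomial approximations
\[
F \longrightarrow \cdots \longrightarrow P_dF \longrightarrow \cdots \longrightarrow P_1F \longrightarrow P_0F = F(\kk^\infty).
\]
Its motivating examples, such as $V \mapsto BO(V)$ and $V \mapsto B\mathrm{Top}(V)$, take values in the $\infty$-category $\Spc$ of spaces and are non-trivial at infinity.

Polynomial functors with values in spectra have been classified in two ways. In Goodwillie calculus, Arone and Ching~\cite{ACclass} use the derivatives, whereas Dwyer and Rezk use the cross-effects, which form a diagram on finite sets and surjections; see~\cite{ACcross}. The Weiss calculus version of the first approach is due to Malin and Taggart~\cite{MT}. That of the second is the main theorem of Barnes, K\k{e}dziorek and Taggart~\cite{BKT}, an equivalence
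\begin{equation}\label{eq:BKT}
\poly{d}(\Vect,\Sp) \simeq \Fun(\OEpi_{\leq d},\Sp) =: \cM_d.
\end{equation}
Here $\OEpi=\Vect^{\op}$ is the category of orthogonal epimorphisms, and the subscript restricts the dimension. For space-valued functors, Weiss classified the homogeneous ones. Anel, Biedermann, Finster and Joyal~\cite{ABFJ} showed that the Weiss tower is a completion tower of $\infty$-topoi, and hence has stable layers. We know of no earlier classification of space-valued polynomial functors. We give one here, with no hypothesis on base points, connectivity or the value at infinity.

The answer cannot be a category of diagrams of spaces (Remark~\ref{rem:notdiagram}). To state it, give $\cM_d$ the truncated Day convolution $\otimes$ of Section~\ref{sec:stable}, with unit $\one$, and write $\Sym^rM=(M^{\otimes r})_{h\Sigma_r}$. An object $M$ of $\cM_d$ is \emph{reduced} if $M(0)$ is the colimit of the restriction of $M$ to non-zero vector spaces. Let $\cA_d\subseteq(\cM_d)_{/\one}$ consist of the maps $N\to\one$ whose fibre $\overline N$ is reduced. For an $\infty$-category $\cC$, let $\Fam(\cC)$ be the $\infty$-category of pairs consisting of a space $B$ and a functor $B\to\cC$.

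\begin{xxthm}\label{thm:A}
For every $d\geq1$ there is a comonad $Q$ on $\cA_d$ and an equivalence of $\infty$-categories
\[
\poly{d}(\Vect,\Spc)\simeq\Fam\bigl(\CoAlg_Q(\cA_d)\bigr).
\]
It sends $F$ to the family over $F(\kk^\infty)$ whose value at $b$ consists of the Weiss cross-effects of $P_d\Sigma^\infty_+F_b$, where $F_b$ is the fibre of $F\to F(\kk^\infty)$ over $b$. The counit of $Q$ factors as a natural tower $QN=Q_dN\to\cdots\to Q_1N=N$ in which $Q_rN\to Q_{r-1}N$ has fibre $\Sym^r\overline N$.
\end{xxthm}

The comonad is induced by $\Sigma^\infty\Omega^\infty$. When $N\to\one$ splits, Proposition~\ref{prop:formula} gives a closed formula for $QN$ in terms of orthogonal epimorphisms alone. Theorem~\ref{thm:A} is the Weiss calculus counterpart of the description of simply connected spaces as coalgebras in spectra, due to Blomquist and Harper~\cite{BH} and, in terms of Tate coalgebras, to Heuts~\cite{Heuts}. Polynomiality takes the place of simple connectivity, and the cobar construction recovering a functor from its coalgebra is a finite limit. The resolution behind it goes back to Carlsson~\cite{Carlsson} and Arone--Kankaanrinta~\cite{AK}; compare also~\cite{AroneBO}. Malin and Taggart anticipate a cobar description of unstable derivatives in the introduction to~\cite{MT}.

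Since $Q$ is assembled from symmetric powers, one may ask whether its coalgebras are just commutative ($\mathbb{E}_\infty$) coalgebras, as in Quillen's rational homotopy theory~\cite{Quillen}. We determine exactly when this is so. Let $\Lambda\subseteq\mathbb{Q}$ be a subring. Write $\cE_d^\Lambda$ for the $\infty$-category of $d$-polynomial functors $F\colon\Vect\to\Spc$ such that $F(\kk^\infty)\simeq\ast$ and all groups $\pi_i(F(V),x)$ with $i\geq2$ are $\Lambda$-modules. Write $\cC_d^\Lambda$ for the $\infty$-category of commutative coalgebras in $\cM_d$ whose counit has reduced and $\Lambda$-local fibre.

\begin{xxthm}\label{thm:B}
For $d\geq1$, the functor $P_d\Sigma^\infty_+$ and the diagonal define a functor $\cE_d^\Lambda\to\cC_d^\Lambda$. It is an equivalence if and only if $d!$ is invertible in $\Lambda$. In that case $\Fam(\cC_d^\Lambda)$ is equivalent to the $\infty$-category of $d$-polynomial functors $F$ whose fibres $F_b$ all lie in $\cE_d^\Lambda$.
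\end{xxthm}

Taking $\Lambda=\mathbb{Q}$ gives a coalgebra model for rational space-valued polynomial functors of every degree. Both theorems depend on a multiplicative form of~\eqref{eq:BKT}, which turns out to need no polynomiality at all. Write $\Sph^{U\otimes-}$ for the functor $V\mapsto\Sigma^\infty S^{U\otimes V}$.

\begin{xxthm}\label{thm:C}
The assignment $U\mapsto\Sph^{U\otimes-}$ extends to a symmetric monoidal equivalence
\[
\cF\colon\bigl(\Fun(\OEpi,\Sp),\circledast\bigr)\xrightarrow{\ \simeq\ }\bigl(\Fun(\Vect,\Sp),\wedge\bigr)
\]
from Day convolution to the levelwise smash product. The functor $\cF M$ is $d$-polynomial if and only if $M$ vanishes in dimensions above $d$. Under $\cF$, the approximation $P_d$ is given by the cofibre sequence
\[
\colim_{W\twoheadrightarrow U,\ \dim W>d}M(W)\longrightarrow M(U)\longrightarrow(P_dM)(U).
\]
\end{xxthm}

This is a short step from~\cite{BKT}, whose computation of the maps between the functors $\Sph^{U\otimes-}$ is the essential input. The transform itself appears in~\cite{MT}, following an idea of Behrens.

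Finally, \cite[Remark 4.3]{BKT} raises the problem of passing from spectrum-valued to space-valued homogeneous functors without using Weiss's classification of the latter. Our arguments do not use that classification, and they give a new proof of the following result of Weiss.

\begin{xxthm}\label{thm:D}
For $d\geq1$, the functor $\Omega^\infty\colon\homog{d}(\Vect,\Sp)\to\homog{d}(\Vect,\Spc_\ast)$ is an equivalence.
\end{xxthm}

\section{Polynomial functors}

Put $e=\dim_{\mathbb{R}}\kk$ and $|V|=\dim_{\mathbb{R}}V$. We write $U\otimes V$ for the real vector space underlying $U\otimes_\kk V$, where for $\kk=\mathbb{H}$ the second factor is made a left module by conjugation. The facts recalled below are in~\cite[\S\S2, 5, 6]{Weiss} and~\cite{Weisserratum} for $\mathbb{R}$, in~\cite{Taggart} for $\mathbb{C}$, and in~\cite{CT} for $\mathbb{H}$.

\begin{definition}
A functor $F$ from $\Vect$ to spaces or spectra is \emph{$d$-polynomial} if
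\[
F(V)\longrightarrow\tau_dF(V)=\lim_{0\neq U\subseteq\kk^{d+1}}F(V\oplus U)
\]
is an equivalence for all $V$. It is \emph{reduced} if $F(\kk^\infty)=\colim_nF(\kk^n)$ is contractible.
\end{definition}

The functor $P_d=\colim_m\tau_d^m$ is left adjoint to the inclusion of the $d$-polynomial functors. The limit defining $\tau_d$ is homotopy finite, so $P_d$ commutes with finite limits, filtered colimits and $\Omega^\infty$. A $d$-polynomial functor is $(d+1)$-polynomial, and $P_0F$ is constant at $F(\kk^\infty)$. A \emph{$P_d$-equivalence} is a map inverted by $P_d$. Since $\Omega^\infty$ preserves $d$-polynomial functors, $\Sigma^\infty_+$ preserves $P_d$-equivalences.

A spectrum-valued functor $F$ has \emph{Weiss cross-effects} $F^{(n)}$, with $F^{(0)}=F$ and $F^{(n)}(0)\simeq\Hom(\Sph^{\kk^n\otimes-},F)$. There are fibre sequences
\begin{equation}\label{eq:cross}
F^{(n+1)}(V)\longrightarrow F^{(n)}(V)\longrightarrow\Omega^{ne}F^{(n)}(V\oplus\kk),
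\end{equation}
and $F$ is $d$-polynomial if and only if $F^{(d+1)}\simeq0$.

\begin{lem}\label{lem:vanish}
Let $F\colon\Vect\to\Sp$ be a functor.
\begin{enumerate}
\item For $r\geq0$, we have $F^{(r)}\simeq0$ if and only if $F^{(n)}(0)\simeq0$ for all $n\geq r$.
\item Suppose that $F$ is reduced and polynomial, and that for some $b$ we have $\pi_iF(V)=0$ for all $i>b$ and all $V$ of sufficiently large dimension. Then $F\simeq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One direction is immediate from~\eqref{eq:cross}. For the other, \eqref{eq:cross} shows by induction on $\dim V$ that $F^{(n)}(V)\simeq0$ for all $n\geq r$.

(2) By~\eqref{eq:cross}, every $F^{(n)}$ satisfies the same bound on homotopy groups. If $F$ is $n$-polynomial with $n\geq1$, then $F^{(n)}(V)\simeq\Omega^{nej}F^{(n)}(V\oplus\kk^j)$ for all $j$. Letting $j$ grow gives $F^{(n)}\simeq0$, so $F$ is $(n-1)$-polynomial. By descending induction $F$ is constant, and hence zero.
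\end{proof}

We will import connectivity estimates for spaces into the calculus by means of the next two lemmas. The first is from~\cite{Weisserratum}; we include the dimension count to cover all three fields.

\begin{definition}
A map $F\to G$ has \emph{slope $n$} if, for some $c$, the map $F(V)\to G(V)$ is $(n|V|-c)$-connected for all $V$ of sufficiently large dimension.
\end{definition}

\begin{lem}\label{lem:slope}
A map of slope $d+1$ is a $P_d$-equivalence.
\end{lem}
\begin{proof}
Applying $\Omega^\infty\Sigma^m$ for all $m$ reduces us to spaces. After increasing $c$, the estimate then holds for all $V$. The limit $\tau_dF(V)$ is assembled from cells of the products $\Delta^j\times\mathrm{Fl}$, where $\mathrm{Fl}$ is a manifold of flags $0\neq U_0\subsetneq\cdots\subsetneq U_j\subseteq\kk^{d+1}$, with coefficients in $F(V\oplus U_j)$. If $u=\dim U_j$, such a cell has dimension at most
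\[
(u-1)+eu(d+1-u)+e\tbinom u2\leq(d+1)|U_j|-1.
\]
Thus each application of $\tau_d$ replaces $c$ by $c-1$, and the colimit is an equivalence.
\end{proof}

\begin{lem}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item A reduced functor $F\colon\Vect\to\Spc$ is a filtered colimit of functors $F_\alpha$ for which $F_\alpha\to\ast$ has slope $1$.
\item A $P_0$-equivalence $N\to\Sph$ from a spectrum-valued functor to the constant functor $\Sph$ is a filtered colimit, over $\Sph$, of maps $N_\alpha\to\Sph$ of slope $1$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\Vect(U,V)\to\ast$ is $(|V|-|U|)$-connected. Colimits preserve the connectivity of maps and commute with $P_0$. Hence $K\to P_0K$ has slope $1$ whenever $K$ is a finite colimit of representable functors, or of shifts of their suspension spectra.

For (1), write $F$ as a filtered colimit of such $K_\alpha$. The point of $P_0F$ lifts to some $P_0K_{\alpha_0}$. For $\alpha$ under $\alpha_0$, put $F_\alpha=K_\alpha\times_{P_0K_\alpha}\ast$. Then $F_\alpha\to\ast$ has slope $1$, and $\colim F_\alpha\simeq F\times_{P_0F}\ast\simeq F$.

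For (2), write $N=\colim K_\alpha$ in the same way. By compactness the equivalence $\Sph\to P_0N$ lifts to some $P_0K_{\alpha_0}$, and we take $N_\alpha=K_\alpha\times_{P_0K_\alpha}\Sph$.
\end{proof}

\begin{rem}\label{rem:notdiagram}
For $d\geq1$, the $\infty$-category $\poly{d}(\Vect,\Spc)$ is not of the form $\Fun(\mathcal{I},\Spc)$. The functor $G=\Omega^\infty\Sph^{\kk\otimes-}$ is $1$-polynomial and not terminal. Each levelwise Postnikov truncation of $G$ is contractible for large $V$, so $P_d$ makes it terminal. As $P_d$ commutes with truncation~\cite[Proposition 5.5.6.28]{HTT}, all truncations of $G$ in $\poly{d}(\Vect,\Spc)$ are terminal. In a diagram category this would force $G$ to be terminal.
\end{rem}

\section{The classification of spectrum-valued functors}\label{sec:stable}

We use the following computation of Barnes, K\k{e}dziorek and Taggart.

\begin{lem}[{\cite[Lemma 3.5]{BKT}}]\label{lem:BKT}
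For all $U$ and $U'$, the functor $U\mapsto\Sph^{U\otimes-}$ induces an equivalence
$\Sigma^\infty_+\Vect(U,U')\to\Hom(\Sph^{U\otimes-},\Sph^{U'\otimes-})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The homeomorphisms $S^{(U\oplus U')\otimes V}\cong S^{U\otimes V}\wedge S^{U'\otimes V}$ make $U\mapsto\Sph^{U\otimes-}$ symmetric monoidal. By the universal property of Day convolution~\cite[\S\S4.8.1--4.8.2]{HA}, it extends to a symmetric monoidal colimit preserving functor $\cF$. The right adjoint of $\cF$ sends $F$ to
\[
U\longmapsto\Hom(\Sph^{U\otimes-},F)\simeq F^{(\dim U)}(0).
\]
This right adjoint preserves colimits by~\eqref{eq:cross}, and it is conservative by Lemma~\ref{lem:vanish}(1) with $r=0$. The unit is an equivalence on representable functors by Lemma~\ref{lem:BKT}, and therefore on all functors. So $\cF$ is an equivalence. The case $r=d+1$ of Lemma~\ref{lem:vanish}(1) identifies the $d$-polynomial functors.

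Let $j\colon\OEpi_{>d}\to\OEpi$ be the inclusion. The cofibre of $j_!j^\ast M\to M$ vanishes above dimension $d$, and $j_!j^\ast M$ has no non-zero maps to functors vanishing above dimension $d$. The cofibre is therefore $P_dM$. The pointwise formula for the left Kan extension $j_!$ gives the stated sequence.
\end{proof}

The proof shows that the kernel of $P_d$ is the localizing subcategory generated by the $\Sph^{U\otimes-}$ with $\dim U>d$. Setting $P_{-1}=0$, it follows that for $a,b\geq0$,
\begin{equation}\label{eq:product}
P_{a-1}M\simeq0\ \text{ and }\ P_{b-1}M'\simeq0\quad\Longrightarrow\quad P_{a+b-1}(M\wedge M')\simeq0.
\end{equation}
In particular the kernel of $P_d$ is a tensor ideal; compare~\cite{HY}. Identifying $\cM_d$ with the functors on $\OEpi$ that vanish above dimension $d$, we obtain the \emph{truncated Day convolution} $M\otimes M'=P_d(M\circledast M')$, for which $P_d$ is symmetric monoidal.

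From now on we identify $\cM_d$ with $\poly{d}(\Vect,\Sp)$ through $\cF$, and we regard its objects as functors on $\Vect$ unless we say otherwise. The unit $\one$ is the constant functor $\Sph$. The formula for $P_0$ shows that our two uses of the word ``reduced'' agree, and that the reduced objects form the $\infty$-category $\Fun(\OEpi_{[1,d]},\Sp)$. By~\eqref{eq:product}, a tensor product of more than $d$ reduced objects is zero.

\section{The classification of space-valued polynomial functors}

Fix $d\geq1$, and let $\cE_d$ be the $\infty$-category of reduced $d$-polynomial functors $\Vect\to\Spc$. These functors are not pointed, and may be empty on small vector spaces.

The functor $\Sigma^\infty_+\colon\Spc\to\Sp_{/\Sph}$ has a right adjoint $\Omega^\infty_1$, which sends $E\to\Sph$ to the fibre of $\Omega^\infty E\to\Omega^\infty\Sph$ over $1$. Write $\overline E$ for the fibre of $E\to\Sph$. A choice of point in $\Omega^\infty_1E$ identifies this space with $\Omega^\infty\overline E$, and on pointed objects the adjunction becomes the usual $\Sigma^\infty\dashv\Omega^\infty$. Applied levelwise, $\Omega^\infty_1$ commutes with every $P_n$. We obtain an adjunction
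\[
L=P_d\Sigma^\infty_+\colon\cE_d\rightleftarrows\cA_d\colon\Omega^\infty_1=R,
\]
and we define the comonad $Q$ to be $LR$.

To analyse $Q$, consider the functor $q=\Sigma^\infty_+\Omega^\infty_1\colon\Sp_{/\Sph}\to\Sp$ and its $r$-excisive approximations $q_r$ in the sense of Goodwillie. All of these preserve filtered colimits. Let $\mathsf{FI}$ be the category of finite sets and injections. For $E\to\Sph$, the smash powers $E^{\wedge I}$ form a functor on $\mathsf{FI}^{\op}$, and we put $\gamma_r(E)=\lim_{|I|\leq r}E^{\wedge I}$.

For any functor $Z$ from $\mathsf{FI}^{\op}$ to a complete stable $\infty$-category, there is a fibre sequence
\begin{equation}\label{eq:FI}
\Bigl(\operatorname*{\mathsf{tfib}}_{I\subseteq\{1,\dots,r\}}Z(I)\Bigr)^{h\Sigma_r}\longrightarrow\lim_{|I|\leq r}Z(I)\longrightarrow\lim_{|I|\leq r-1}Z(I),
\end{equation}
where $\mathsf{tfib}$ denotes the total fibre. It is obtained by comparing $Z$ with the right Kan extension of its restriction to sets of size less than $r$. In particular, $\gamma_r(E)\to\gamma_{r-1}(E)$ has fibre $(\overline E^{\wedge r})^{h\Sigma_r}$.

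\begin{lem}\label{lem:q}
We have $q_0(E)\simeq\Sph$, and the counit induces $q_1(E)\simeq E$. The fibre of $q_r(E)\to q_{r-1}(E)$ is $(\overline E^{\wedge r})_{h\Sigma_r}$, and the diagonals of $\Omega^\infty_1E$ induce a map of towers $q_r\to\gamma_r$ which is the norm map on fibres. If $\overline E$ is $m$-connective with $m\geq1$, then $q(E)\to q_r(E)$ is $(r+1)m$-connected.
\end{lem}
\begin{proof}
The diagonals and the counit give a cone $q(E)\to E^{\wedge I}$. The functor $\gamma_r$ is a limit of $r$-excisive functors, so the cone induces a map of towers $q_r\to\gamma_r$. The $r$-th Goodwillie layer of $\gamma_r$ is $(\overline E^{\wedge r})_{h\Sigma_r}$, mapping to $(\overline E^{\wedge r})^{h\Sigma_r}$ by the norm, because the Tate construction on $\overline E^{\wedge r}$ is $(r-1)$-excisive~\cite[\S5]{Kuhn}.

We claim that $q\to\gamma_r$ is an equivalence on $r$-th layers. This can be checked on pointed objects $E=\Sph\oplus X$ by~\cite[Proposition 6.1.2.11]{HA}. There the induced map on $r$-th cross-effects is the smash product of counits
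\[
\Sigma^\infty\Omega^\infty X_1\wedge\cdots\wedge\Sigma^\infty\Omega^\infty X_r\longrightarrow X_1\wedge\cdots\wedge X_r,
\]
which is an equivalence after multilinearization. This proves the claim. Since $\gamma_0(E)=\Sph$ and $\gamma_1(E)=E$, it also identifies $q_0$ and $q_1$.

If $\overline E$ is $1$-connective, then $E\to\Sph$ has a section, so the tower is that of $\Sigma^\infty_+\Omega^\infty$ at $\overline E$. That tower converges on $1$-connective spectra~\cite[Corollary 1.3]{AhK}, and the estimate follows from the connectivity of the layers.
\end{proof}

The next result is a comparison of Goodwillie and Weiss towers in the spirit of~\cite{BE}, but it needs no convergence hypothesis.

\begin{prop}\label{prop:Q}
For $N\in\cA_d$ put $Q_rN=P_d(q_r\circ N)$. Then $QN\simeq Q_dN$ and $Q_1N\simeq N$, the map $QN\to Q_1N$ is the counit, and $Q_rN\to Q_{r-1}N$ has fibre $\Sym^r\overline N$.
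\end{prop}
\begin{proof}
By definition $QN=P_d(q\circ N)$. We show that $q\circ N\to q_d\circ N$ is a $P_d$-equivalence for every $P_0$-equivalence $N\to\Sph$, polynomial or not. Both sides commute with filtered colimits, so by Lemma~\ref{lem:approx} we may assume that $N\to\Sph$ has slope $1$. The map then has slope $d+1$ by Lemma~\ref{lem:q}, and Lemma~\ref{lem:slope} applies. The remaining statements follow from Lemma~\ref{lem:q}, since $P_d$ is symmetric monoidal and preserves colimits.
\end{proof}

Before proving Theorem~\ref{thm:A}, we record how to compute $Q$ on the side of orthogonal epimorphisms. For $Y\colon\OEpi_{>0}\to\Spc_\ast$ and a non-empty finite set $I$, put
\[
Y^{\circledast I}(W)=\int^{(U_i)\in(\mathsf{Vect}_{\kk,>0})^I}\Vect\Bigl(W,\bigoplus_iU_i\Bigr)_+\wedge\bigwedge_iY(U_i).
\]
We may model $\Vect$ by all linear injections. The diagonals of the vector spaces $U_i$ and of the spaces $Y(U_i)$ then make $I\mapsto Y^{\circledast I}$ a contravariant functor on the category $\mathsf{Epi}$ of non-empty finite sets and surjections.

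\begin{prop}\label{prop:formula}
Let $M\in\cM_d$ be reduced, regarded as a functor on $\OEpi$, and put $Y_m(U)=\Omega^\infty\Sigma^mM(U)$ for $U\neq0$. Then, as functors on $\OEpi$,
\[
Q(\one\oplus M)\simeq\one\oplus P_d\colim_m\int_{I\in\mathsf{Epi}_{\leq d}}\Hom\bigl(\Sigma^\infty(S^m)^{\wedge I},\Sigma^\infty Y_m^{\circledast I}\bigr).
\]
\end{prop}
\begin{proof}
Put $X_m(V)=\int^{U\neq0}Y_m(U)\wedge S^{U\otimes V}$. Then $\cF(\Sigma^\infty Y_m^{\circledast I})\simeq\Sigma^\infty X_m^{\wedge I}$, compatibly with diagonals. As $M$ is left Kan extended from $\OEpi_{>0}$, the spaces $X_m(V)$ form a prespectrum representing $\cF M(V)$. Hence $\Sigma^\infty\Omega^\infty\cF M\simeq\colim_m\Sigma^\infty\Omega^mX_m$.

By a theorem of Arone~\cite{AroneSnaith}, for a $c$-connected pointed space $X$ with $c\geq m$, the map
\[
\Sigma^\infty\Omega^mX\longrightarrow\int_{I\in\mathsf{Epi}_{\leq d}}\Hom\bigl(\Sigma^\infty(S^m)^{\wedge I},\Sigma^\infty X^{\wedge I}\bigr)
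\]
is at least $((d+1)(c+1-m)-1)$-connected. These maps are compatible with suspension~\cite[Corollary 1.2]{AhK}. The space $X_m(V)$ is a pointed colimit of spheres of dimension at least $|V|$, so it is $(|V|-1)$-connected. For $X=X_m$ the displayed map therefore has slope $d+1$. Apply Lemma~\ref{lem:slope} and take the colimit over $m$.
\end{proof}

The proof of Theorem~\ref{thm:A} rests on two further lemmas.

\begin{lem}\label{lem:square}
Let $1\leq n\leq d$ and let $f\colon N\to N'$ be a $P_{n-1}$-equivalence in $\cA_d$. For every $m\geq0$, the square
\[
\begin{array}{ccc}
Q^mN&\longrightarrow&Q^mN'\\
\downarrow&&\downarrow\\
N&\longrightarrow&N'
\end{array}
\]
formed by $Q^mf$, $f$ and the iterated counits becomes cartesian after applying $P_n$.
\end{lem}
\begin{proof}
Let $K$ be the fibre of $f$, so that $P_{n-1}K\simeq0$. For $r\geq2$, the map $\overline N^{\otimes r}\to\overline{N'}^{\otimes r}$ is a composite of $r$ maps. The fibre of each is the tensor product of $K$ with $r-1$ reduced objects. So the map is a $P_n$-equivalence by~\eqref{eq:product}, and so is the induced map on $\Sym^r$. By Proposition~\ref{prop:Q}, this proves the case $m=1$. It follows that $Qf$ is again a $P_{n-1}$-equivalence, and the general case follows by pasting squares.
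\end{proof}

For a cosimplicial object $X^\bullet$, write $\Tot_{d-1}X^\bullet$ for the limit of $X^{|I|-1}$ over the poset of non-empty subsets $I\subseteq\{1,\dots,d\}$. This poset is finite and weakly contractible.

\begin{lem}\label{lem:resolution}
For every $F\in\cE_d$, the map $F\to\Tot_{d-1}(RL)^{\bullet+1}F$ is an equivalence.
\end{lem}
\begin{proof}
Let $T=\Omega^\infty_1\Sigma^\infty_+$, a monad on spaces which becomes $\Omega^\infty\Sigma^\infty$ once a base point is chosen. We use the following consequence of the higher stabilization theorem of Blomquist and Harper~\cite{BH}; see also~\cite{Carlsson,AK}. If $X$ is an $m$-connected space with $m\geq1$, then $X\to\Tot_{d-1}T^{\bullet+1}X$ is $((d+1)m+1)$-connected. This statement concerns one space at a time, so no natural base point is needed.

Thus if $G\to\ast$ has slope $1$, then $G\to\Tot_{d-1}T^{\bullet+1}G$ has slope $d+1$, and is a $P_d$-equivalence by Lemma~\ref{lem:slope}. Both sides commute with filtered colimits. By Lemma~\ref{lem:approx} the map is a $P_d$-equivalence for every reduced $G$, and in particular for $F$.

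Finally, $T$ preserves $P_d$-equivalences and $RL\simeq P_dT$. Hence $P_dT^{\bullet+1}F\simeq(RL)^{\bullet+1}F$, and $P_d$ commutes with the finite limit $\Tot_{d-1}$.
\end{proof}

\begin{prop}\label{prop:comonadic}
The functor $L\colon\cE_d\to\cA_d$ is comonadic.
\end{prop}
\begin{proof}
We verify the hypotheses of the Barr--Beck--Lurie theorem~\cite[Theorem 4.7.3.5]{HA}. Since $(RL)^{m+1}=RQ^mL$, Lemma~\ref{lem:resolution} shows that $L$ is conservative.

Let $F^\bullet$ be a cosimplicial object of $\cE_d$ such that $LF^\bullet$ is split, with limit $N$. Let $F$ be the limit of $F^\bullet$ in $\Fun(\Vect,\Spc)$. Split limits are preserved by all functors, so
\[
Y^m:=\lim_{[j]\in\Delta}RQ^mLF^j\simeq RQ^mN.
\]
The $Y^m$ form a cosimplicial object of $\cE_d$. Applying Lemma~\ref{lem:resolution} to each $F^j$ and interchanging limits gives $F\simeq\Tot_{d-1}Y^\bullet$. In particular $F$ lies in $\cE_d$. It remains to prove that the comparison map $f\colon LF\to N$ is an equivalence.

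Put $X^m=RQ^mLF$. There is a cosimplicial map $X^\bullet\to Y^\bullet$, given in degree $m$ by $RQ^mf$. By Lemma~\ref{lem:resolution} it induces an equivalence on $\Tot_{d-1}$, both sides being $F$. On both cosimplicial objects, the map $[m]\to[0]$ acts by $R$ applied to the iterated counit.

We show by induction on $n\leq d$ that $f$ is a $P_n$-equivalence. For $n=0$ this holds for every map in $\cA_d$. Suppose that $f$ is a $P_{n-1}$-equivalence. By Lemma~\ref{lem:square}, the naturality square of $P_nX^\bullet\to P_nY^\bullet$ at each map $[m]\to[0]$ is cartesian. As $[0]$ is terminal in $\Delta$, all the naturality squares are cartesian by pasting. The indexing poset of $\Tot_{d-1}$ is weakly contractible, so the equivalence
\[
P_nF\simeq\Tot_{d-1}P_nX^\bullet\longrightarrow\Tot_{d-1}P_nY^\bullet
\]
is a base change of the map $P_nX^0\to P_nY^0$, which is $RP_nf$.

Since $F(\kk^\infty)$ is non-empty, so is $P_nF(V)$ for all large $V$. For such $V$, the map $RP_nf(V)$ therefore has a contractible fibre. Every non-empty fibre of this map is equivalent to $\Omega^\infty K(V)$, where $K$ is the fibre of $P_nf$. Thus $\pi_iK(V)=0$ for $i\geq0$ and all large $V$. Since $K$ is reduced and polynomial, it vanishes by Lemma~\ref{lem:vanish}(2). This completes the induction, and the case $n=d$ says that $f$ is an equivalence.
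\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By straightening, $\Fam(\Fun(\Vect,\Spc))$ is the $\infty$-category of maps $F\to B$ from a functor to a constant functor, the family being that of the fibres $F_b$. The $\infty$-category $\poly{d}(\Vect,\Spc)$ is the full subcategory in which $F$ is $d$-polynomial and $P_0F\to B$ is an equivalence. The functors $P_0$ and $P_d$ are left exact and fix constant functors, so they commute with taking fibres over $B$. Thus $F\to B$ lies in this subcategory exactly when every $F_b$ lies in $\cE_d$. We conclude that
\begin{equation}\label{eq:fam}
\poly{d}(\Vect,\Spc)\simeq\Fam(\cE_d).
\end{equation}
Proposition~\ref{prop:comonadic} gives $\cE_d\simeq\CoAlg_Q(\cA_d)$, and Proposition~\ref{prop:Q} gives the tower.
\end{proof}

\begin{rem}\label{rem:pointed}
Both $L$ and $R$ preserve terminal objects, so the adjunction and its comonadicity pass to pointed objects. Reduced $d$-polynomial functors $\Vect\to\Spc_\ast$ are therefore coalgebras in $\Fun(\OEpi_{[1,d]},\Sp)$ for the comonad $P_d\Sigma^\infty\Omega^\infty$, whose values are computed in Proposition~\ref{prop:formula}. The cofree coalgebra on $M$ corresponds to $\Omega^\infty M$.
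\end{rem}

\section{Commutative coalgebras}

We first check that the two notions of locality in Theorem~\ref{thm:B} correspond.

\begin{lem}\label{lem:local}
Let $F\in\cE_d$ and let $p$ be a prime. Then $p$ acts invertibly on $\overline{LF}$ if and only if it acts invertibly on $\pi_i(F(V),x)$ for all $V$, all $x$ and all $i\geq2$.
\end{lem}
\begin{proof}
Call a space \emph{good} if $p$ acts invertibly on its groups $\pi_i$, for $i\geq2$, at every base point. Good spaces are closed under finite limits and filtered colimits. Put $N=LF$ and $X^m=RQ^mN$, so that $F\simeq\Tot_{d-1}X^\bullet$.

If $p$ is invertible on $\overline N$, then it is invertible on each $\overline{Q^mN}$ by Proposition~\ref{prop:Q}. The spaces $X^m(V)$ are then good, and hence so is $F(V)$.

Conversely, suppose that $F$ has good values, and let $K=\overline N/p$. The functor $P_{d-1}F$ also has good values, so by induction on $d$ we may assume that $P_{d-1}K\simeq0$; for $d=1$ this holds because $K$ is reduced. By~\eqref{eq:product} we have $K\otimes\overline N\simeq0$, so $p$ is invertible on $\Sym^r\overline N$ for $r\geq2$. The counit $QN\to N$ is thus an equivalence modulo $p$. Iterating the argument, so is $Q^mN\to N$ for every $m$.

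For a pointed space $Z$, let $H(Z)$ be the fibre of the $p$-th power map on $\Omega^2Z$. For large $V$ choose a point of $F(V)$. This makes $X^\bullet(V)$ a pointed cosimplicial space, with $H(X^m(V))\simeq\Omega^{\infty+3}(\overline{Q^mN}(V)/p)$. The maps $[m]\to[0]$ induce equivalences on $H(X^\bullet(V))$, and hence so do all maps in $\Delta$. Therefore
\[
\ast\simeq H(F(V))\simeq H(X^0(V))\simeq\Omega^{\infty+3}K(V).
\]
By Lemma~\ref{lem:vanish}(2), we have $K\simeq0$.
\end{proof}

Let $\cA_d^\Lambda\subseteq\cA_d$ consist of those $N$ for which $\overline N$ is $\Lambda$-local. By the lemma, $\cE_d^\Lambda$ is the preimage of $\cA_d^\Lambda$ under $L$, and the adjunction restricts to these subcategories. The functor $P_d\Sigma^\infty_+$ takes products to tensor products, so the diagonal lifts $L$ to a functor $\Phi\colon\cE_d^\Lambda\to\cC_d^\Lambda$.

\begin{lem}\label{lem:cofree}
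If $d!$ is invertible in $\Lambda$ and $N\in\cA_d^\Lambda$, then the counit $QN\to N$ exhibits $\Phi RN$ as the cofree commutative coalgebra on $N\to\one$.
\end{lem}
\begin{proof}
We apply the characterization of free algebras by operadic colimits~\cite[Definition 3.1.3.1 and Proposition 3.1.3.2]{HA} to the map of operads $\mathbb{E}_0\to\mathbb{E}_\infty$ and the symmetric monoidal $\infty$-category $\cM_d^{\op}$. By that criterion, it is enough to show that the comultiplications induce an equivalence
\[
Y\otimes QN\longrightarrow\lim_{I\in\mathsf{FI}^{\op}}Y\otimes N^{\otimes I}
\]
for every $Y\in\cM_d$.

By~\eqref{eq:FI}, the target is the limit of a tower with fibres $(Y\otimes\overline N^{\otimes r})^{h\Sigma_r}$, and these vanish for $r>d$. By Lemma~\ref{lem:q} and Proposition~\ref{prop:Q}, the map comes from a map of towers out of $Y\otimes Q_rN$. This is an equivalence for $r=0$, and on the $r$-th fibres it is the norm
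\[
(Y\otimes\overline N^{\otimes r})_{h\Sigma_r}\longrightarrow(Y\otimes\overline N^{\otimes r})^{h\Sigma_r}.
\]
For $1\leq r\leq d$ the order of $\Sigma_r$ acts invertibly on $Y\otimes\overline N^{\otimes r}$, so the norm is an equivalence.
\end{proof}

The obstruction in the remaining cases is the Tate diagonal, as in~\cite{Heuts}.

\begin{lem}\label{lem:obstruction}
Let $p\leq d$ be a prime that is not invertible in $\Lambda$, and let $\Sph_\Lambda$ be the $\Lambda$-local sphere. The object
\[
N=\one\oplus\bigl(\Sigma^{-1}\Sph_\Lambda\wedge\Sph^{\kk\otimes-}\bigr)
\]
of $\cA_d^\Lambda$ is not in the essential image of $L$.
\end{lem}
\begin{proof}
Suppose that it is. By a triangle identity, the counit $QN\to N$ has a section. By Proposition~\ref{prop:Q} in degree $p$, we have $P_pQN\simeq P_p(q_p\circ N)$. Since $\overline N^{\wedge r}$ is $r$-polynomial, Lemma~\ref{lem:q} shows that $q_p\circ N$ is already $p$-polynomial. So $q_p\circ N\to N$ has a section. Evaluating at $V=0$, we find that
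\begin{equation}\label{eq:section}
q_p(\Sph\oplus X)\longrightarrow\Sph\oplus X
\end{equation}
has a section for $X=\Sigma^{-1}\Sph_\Lambda$.

For any spectrum $X$, put
\[
h(X)=(H\mathbb{F}_p\wedge X^{\wedge p})^{hC_p}\qquad\text{and}\qquad t(X)=(H\mathbb{F}_p\wedge X^{\wedge p})^{tC_p}.
\]
The diagonal gives natural maps $\Sigma^\infty_+\Omega^\infty X\to h(X)\to t(X)$. The functor $h$ is $p$-excisive. The functor $t$ is exact, because the cross terms in a $p$-th smash power are induced from the trivial group; see~\cite[Proposition III.1.1]{NS}. We obtain a natural commutative square
\[
\begin{array}{ccc}
q_p(\Sph\oplus X)&\longrightarrow&h(X)\\
\downarrow&&\downarrow\\
\Sph\oplus X&\longrightarrow&t(X).
\end{array}
\]
The bottom map is null on $\Sph$, since $t(0)\simeq0$. Let $\delta\colon X\to t(X)$ be its restriction to $X$.

For $X=\Sph_\Lambda$ we have $H\mathbb{F}_p\wedge X^{\wedge p}\simeq H\mathbb{F}_p$. Evaluating the diagonal at the point $1\in\Omega^\infty X$ shows that $\delta(1)$ is the unit of $\widehat H^0(C_p;\mathbb{F}_p)$, which is non-zero. As $\delta$ is a natural transformation of exact functors, it is non-zero on $\pi_{-1}$ for $X=\Sigma^{-1}\Sph_\Lambda$. For this $X$, however, a section of~\eqref{eq:section} factors $\delta$ through $h(X)$. The homotopy groups of $h(X)$ vanish above degree $-p$, and $-p<-1$. This is a contradiction.
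\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $d!$ is not invertible in $\Lambda$, then Lemma~\ref{lem:obstruction} applies to some prime $p$. The object $N$ of that lemma underlies a square-zero commutative coalgebra, so $\Phi$ is not essentially surjective.

Now suppose that $d!$ is invertible. The forgetful functor $\cC_d^\Lambda\to\cA_d^\Lambda$ creates limits of cosimplicial objects that become split in $\cA_d^\Lambda$. To see this, embed $\cM_d^{\op}$ symmetric monoidally in its $\infty$-category of presheaves, formed in a larger universe. There, geometric realizations of commutative algebras are computed on underlying objects~\cite[Proposition 3.2.3.1]{HA}, and the embedding preserves split realizations. Together with Proposition~\ref{prop:comonadic}, this shows that $\Phi$ preserves limits of $L$-split cosimplicial objects.

By Lemma~\ref{lem:cofree}, the map $\Map(F,G)\to\Map(\Phi F,\Phi G)$ is an equivalence when $G=RN$. A general $G$ is the limit of the $L$-split cosimplicial object $(RL)^{\bullet+1}G$, so $\Phi$ is fully faithful.

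Similarly, every $C\in\cC_d^\Lambda$ is the limit of its canonical resolution by cofree coalgebras, and this resolution is split in $\cA_d^\Lambda$. Its terms lie in the image of $\Phi$, so it lifts to an $L$-split cosimplicial object of $\cE_d^\Lambda$. The functor $\Phi$ sends the limit of this lift to $C$. Thus $\Phi$ is an equivalence. The last assertion of the theorem follows from~\eqref{eq:fam}.
\end{proof}

\section{Homogeneous functors}

A functor with values in pointed spaces or spectra is \emph{$d$-homogeneous} if it is $d$-polynomial and $P_{d-1}$ makes it contractible. On such functors the comonad becomes the identity.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Consider the pointed adjunction $P_d\Sigma^\infty\dashv\Omega^\infty$ of Remark~\ref{rem:pointed}. Both functors preserve $P_{d-1}$-equivalences, so the adjunction restricts to $d$-homogeneous functors.

Let $M$ be a $d$-homogeneous spectrum-valued functor. By~\eqref{eq:product} we have $M\otimes M\simeq0$ in $\cM_d$, so $\Sym^rM\simeq0$ for $r\geq2$. By Proposition~\ref{prop:Q}, the counit at $M$ is an equivalence. The triangle identity then shows that $P_d\Sigma^\infty$ inverts the unit at every $d$-homogeneous functor to pointed spaces. As $P_d\Sigma^\infty$ is conservative by Proposition~\ref{prop:comonadic}, the unit is an equivalence.
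\end{proof}

\end{document}
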